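\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\wt}{\widetilde}
\title{An elementary proof that virtually free groups are almost homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Andr\'e, a finitely generated virtually free group $G$ is uniformly almost-homogeneous: the tuples that share a given first-order type fall into boundedly many $\Aut(G)$-orbits. We give a short self-contained proof of this theorem, in its $\forall\exists$ form. JSJ decompositions, real trees and the shortening argument are replaced by a pigeonhole argument in a finite square complex and a cup product on a surface. The proof also yields the homogeneity of finitely generated free groups.
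\end{abstract}

\maketitle

\section{Introduction}

The \emph{type} of a tuple $u$ of elements of a group $G$ is the set of first-order formulas that $u$ satisfies in $G$. Automorphisms preserve types, and one may ask how much of the $\Aut(G)$-orbit of $u$ its type remembers. The group $G$ is \emph{uniformly almost-homogeneous} if there is an integer $N$ such that, for all $k\geq 1$ and $u\in G^k$, the tuples with the same type as $u$ form at most $N$ orbits. It is \emph{homogeneous} if $N=1$ works.

Homogeneity was established for the free group of rank two by Nies \cite{Nie03}, and in every finite rank by Perin--Sklinos \cite{PS12} and by Ould Houcine \cite{OH11}. Existential formulas do not suffice from rank three on \cite{KN20}. Torsion complicates the picture. Co-Hopfian virtually free groups are homogeneous \cite{And21}, but Andr\'e and Paolini found a virtually free group in which $\exists\forall\exists$-formulas do not separate orbits \cite{AP25}. Throughout this paper, virtually free groups are finitely generated. Our purpose is to give a new proof of the following theorem of Andr\'e \cite{And18}.

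\begin{te}\label{main}
Every virtually free group $G$ is uniformly almost-homogeneous. More precisely, there is an integer $N$ such that, for all $k\geq 1$ and $u\in G^k$, the tuples with the same $\forall\exists$-type as $u$ form at most $N$ orbits under $\Aut(G)$.
\end{te}

The proof in \cite{And18} rests on the relative JSJ decomposition, the structure theory of actions on real trees, a relative shortening argument with torsion, and an analysis of preretractions by pinching curves and folding trees. The earlier proofs that we know for free groups of rank at least three also use JSJ decompositions and shortening. None of these tools appears below. We need Bass--Serre theory, the Hopf property of free groups, the fixed point theorem for finite groups acting on CAT(0) complexes, and Poincar\'e--Lefschetz duality for surfaces.

\subsection*{Strategy of the proof}
Let $u$ and $v$ have the same type, and let $U$ be the one-ended factor of $G$ relative to $\langle u\rangle$. The main task is to find an injective homomorphism $U\to G$ sending $u$ to $v$. For this we must rule out all the non-injective ones with a single formula.

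\emph{Step 1.} To a homomorphism $\phi:U\to G$ with $\phi(u)=v$ we attach a finite square complex $X$, which is a surface outside a graph $Z$ of bounded complexity. One-endedness implies that the horizontal leaves of $X$ have boundedly many dead ends. These leaves have polynomial growth, so they cannot keep branching without closing up. We deduce that, up to a homeomorphism fixing $Z$, a non-injective $\phi$ kills one of finitely many loops.

\emph{Step 2.} Changing the inclusion $U\hookrightarrow G$ on the surface $X\setminus Z$ never creates a kernel. The reason is that cup products vanish on a graph and are non-degenerate on a surface.

So non-injective homomorphisms can be modified, in one of finitely many definable ways, so as to kill a prescribed element, whereas the inclusion cannot. The surface is allowed to depend on $\phi$, which is why no JSJ decomposition is needed.

\subsection*{Sources of the ideas}
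The logical outline (related homomorphisms, a formula with two blocks of quantifiers, and the relative co-Hopf property) comes from \cite{PS12,OH11,And18}. The final count is that of \cite{And18}. Our square complex is a variant of Guirardel's core \cite{Gui05}, and Touikan \cite{Tou15} collapsed free faces of the core to study relative one-endedness. Step 1 is in the spirit of the generalized equations of Makanin and Razborov \cite{Mak82,Raz84}, and polynomial growth of leaves is familiar from the theory of systems of isometries \cite{GLP94}. Step 2 adapts the classical proof that maps of non-zero degree are injective in cohomology, with twisted coefficients as in \cite{Gol84}. The proof of Lemma \ref{cohopf}(2) follows Takahasi \cite{Tak51}.

\section{Preliminaries}

\subsection{First-order logic}
We work in the language of groups. A \emph{$\forall\exists$-formula} has the form $\forall\mathbf y\,\exists\mathbf z\,\varphi(\mathbf x,\mathbf y,\mathbf z)$ with $\varphi$ quantifier-free. Two tuples have the same \emph{$\forall\exists$-type} if they satisfy the same $\forall\exists$-formulas. They then satisfy the same $\exists\forall$-formulas, by negation, and the same quantifier-free formulas. In particular, if $u$ and $v$ have the same $\forall\exists$-type, then $u\mapsto v$ extends to an isomorphism $\langle u\rangle\to\langle v\rangle$.

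\subsection{Virtually free groups and their factors}
All actions on trees are simplicial and without inversions; see \cite{Ser80} for Bass--Serre theory. A virtually free group acts cocompactly, with finite stabilizers, on a locally finite tree \cite{KPS73}, called a \emph{Stallings tree}. It therefore has finitely many conjugacy classes of finite subgroups, and its torsion-free subgroups are free. For the rest of the paper we fix a virtually free group $G$, a Stallings tree $T$ of $G$, and a free normal subgroup $F$ of finite index $m$.

A \emph{factor} of $G$ is an infinite vertex stabilizer of a $G$-tree with finite edge stabilizers. Factors are finitely generated, and a factor of a factor is a factor, by refinement of splittings. If $U$ is a factor and $F'<G$ is torsion-free of finite index, then $U\cap F'$ is a free factor of $F'$. Note that an infinite group fixes at most one vertex of a tree with finite edge stabilizers.

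\begin{de}
A group $U$ is \emph{one-ended relative to} an infinite subgroup $H$ if, in every $U$-tree with finite edge stabilizers, a vertex fixed by $H$ is fixed by $U$.
\end{de}

\begin{lemme}\label{cohopf}
Let $H=\langle u_1,\dots,u_k\rangle$ be an infinite subgroup of $G$.
\begin{enumerate}
\item Some factor $U$ containing $H$ is one-ended relative to $H$. It contains every subgroup of $G$ that is one-ended relative to $H$.
\item Every injective endomorphism of $U$ that fixes $H$ pointwise is surjective.
\end{enumerate}
\end{lemme}

We call $U$ the \emph{one-ended factor} of the tuple $(u_1,\dots,u_k)$.

\begin{proof}
(1) Choose a factor $U\supset H$ for which $U\cap F$ has least rank. Suppose that $H$ fixes a vertex $x$ of a $U$-tree with finite edge stabilizers. Then $U_x$ is a factor and $U_x\cap F$ is a free factor of $U\cap F$, so $U_x\cap F=U\cap F$. Thus $x$ is the only vertex fixed by the normal subgroup $U\cap F$, and $U$ fixes $x$. For the second assertion, apply the definition to a $G$-tree in which $U$ is a vertex stabilizer.

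(2) Let $D\subset T$ be a finite subtree containing a vertex $t$ and all the $u_it$, so that $HD$ is connected. Let $K<G$ be one-ended relative to $H$. Collapsing each component of $KD$ to a point gives a $K$-tree with finite edge stabilizers. The image of $D$ is fixed by $H$, hence by $K$, so $KD$ is connected. Therefore $K$ is generated by a subset of the finite set $\{g\in G : gD\cap D\neq\varnothing\}$, and there are only finitely many such subgroups $K$. If $\alpha$ is an endomorphism as in the statement, every $\alpha^n(U)$ is one of them. Hence $\alpha^{n+1}(U)=\alpha^n(U)$ for some $n$, and $\alpha(U)=U$.
\end{proof}

\begin{lemme}\label{factors}
The factors of $G$ form finitely many $\Aut(G)$-orbits.
\end{lemme}

\begin{proof}
Let $U$ be a factor. By refinement, $G$ is the fundamental group of a finite graph of finite groups $\Delta$ in which $U$ is carried by a connected subgraph $\Delta_0$. Choose $\Delta$ with the least number $n$ of edges. Extend a spanning tree of $\Delta_0$ to a spanning tree of $\Delta$, rooted at a vertex $x_0\in\Delta_0$. If $e$ is an edge of this tree and $x(e)$ is its endpoint farther from the root, then $G_e\neq G_{x(e)}$, since otherwise we could collapse $e$ without changing $U$. The Euler characteristic of $G$ is
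\[
\chi(G)=\frac1{|G_{x_0}|}+\sum_{e\text{ in the tree}}\Big(\frac1{|G_{x(e)}|}-\frac1{|G_e|}\Big)-\sum_{e\text{ not in the tree}}\frac1{|G_e|}.
\]
All these orders divide $m$, so $\chi(G)\leq 1-n/m$. Thus $n$ is bounded, and there are finitely many pairs $(\Delta,\Delta_0)$ up to isomorphism. Isomorphic pairs give factors in the same orbit.
\end{proof}

\subsection{Related homomorphisms}
Let $U$ be a factor of $G$, and write $\ad(g)$ for the map $x\mapsto gxg^{-1}$. A homomorphism $p:U\to G$ \emph{is a conjugation on} $P<U$ if it agrees on $P$ with $\ad(g)$ for some $g\in G$. Let $\Aut_0(U)$ be the group of automorphisms of $U$ that agree on each finite subgroup with an inner automorphism of $U$. It has finite index in $\Aut(U)$, being the kernel of the action on the finitely many conjugacy classes of tuples that enumerate a finite subgroup without repetition.

\begin{lemme}\label{extend}
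If $p:U\to G$ is a conjugation on every finite subgroup of $U$, then it extends to an endomorphism of $G$ that is a conjugation on every finite subgroup of $G$. Every element of $\Aut_0(U)$ extends to an automorphism of $G$.
\end{lemme}

\begin{proof}
Write $G=\pi_1(\Delta,x)$, where $\Delta$ has finite edge groups and $G_x=U$. Recall that $G$ is the group of loops at $x$ in the path group of $\Delta$, which is generated by the vertex groups and the oriented edges, with relations $\bar e=e^{-1}$ and $e\,i_{\bar e}(c)\,e^{-1}=i_e(c)$ for $c\in G_e$. If $e$ starts at $x$, choose $g_e\in G$ with $p\circ i_e=\ad(g_e)\circ i_e$; otherwise put $g_e=1$. Use $p$ on $U$, the identity on the other vertex groups, and $e\mapsto g_e\,e\,g_{\bar e}^{-1}$. This respects the relations and preserves $G$. It is a conjugation on finite subgroups, since these are conjugate into vertex groups. If $p\in\Aut_0(U)$, take the $g_e$ in $U$; then $p^{-1}$ and the elements $p^{-1}(g_e)^{-1}$ define an inverse.
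\end{proof}

\begin{de}
Let $\cP$ be a finite family of finitely generated subgroups of $U$. Two homomorphisms $\phi,\phi':U\to G$ are \emph{$\cP$-related} if, for each $P\in\cP$, there is $g\in G$ such that $\phi'=\ad(g)\circ\phi$ on $P$. We call $\cP$ a \emph{test family} if every homomorphism $\cP$-related to the inclusion $U\hookrightarrow G$ is injective.
\end{de}

\section{Isomorphism of the one-ended factors}

In this section $u,v\in G^k$ are two tuples, the group $H=\langle u\rangle$ is infinite, and $U$ is the one-ended factor of $u$.

\begin{prop}\label{iso}
Suppose that $u$ and $v$ have the same $\forall\exists$-type, and let $V$ be the one-ended factor of $v$. Then some isomorphism $U\to V$ sends $u$ to $v$.
\end{prop}

We first deduce the proposition from the following lemma, which involves no logic and is proved in Section \ref{proofkey}.

\begin{lemme}\label{key}
There are test families $\cP_1,\dots,\cP_\ell$ and elements $w_1,\dots,w_\ell\in U\setminus\{1\}$ with the following property: if $\phi:U\to G$ is not injective and $\phi(u)=v$, then for some $i$ it is $\cP_i$-related to a homomorphism that kills $w_i$.
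\end{lemme}

\begin{proof}[Proof of Proposition \ref{iso}]
Fix a finite presentation $\langle\mathbf s\mid\Pi(\mathbf s)\rangle$ of $U$. Identify homomorphisms $U\to G$ with solutions of $\Pi(\mathbf x)=1$ in $G$, and elements of $U$ with words in $\mathbf s$. Being $\cP_i$-related is expressed by an existential formula $\rho_i(\mathbf x,\mathbf y)$, with one quantifier for each member of $\cP_i$. Consider
\[
\theta(\mathbf z):\ \exists\mathbf x\ \Big[\Pi(\mathbf x)=1\wedge\mathbf z=u(\mathbf x)\wedge\bigwedge_{i=1}^{\ell}\forall\mathbf y\ \big((\Pi(\mathbf y)=1\wedge\rho_i(\mathbf x,\mathbf y))\Rightarrow w_i(\mathbf y)\neq1\big)\Big].
\]
This is equivalent to an $\exists\forall$-formula. As the $\cP_i$ are test families, the inclusion witnesses $\theta(u)$. Hence $\theta(v)$ holds, and by Lemma \ref{key} any witness is an injective homomorphism $\phi:U\to G$ with $\phi(u)=v$. The group $\phi(U)$ is one-ended relative to $\langle v\rangle$, so it lies in $V$. By symmetry, there is an injective homomorphism $\psi:V\to U$ with $\psi(v)=u$. By Lemma \ref{cohopf}, $\psi\circ\phi$ is surjective. So $\psi$ is an isomorphism, and its inverse sends $u$ to $v$.
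\end{proof}

\subsection{Test families from surfaces}

\begin{de}
A \emph{surface pair} $(\wt X,\wt Z)$ consists of a simply connected square complex $\wt X$ with a proper cocompact action of $U$, and an invariant subgraph $\wt Z$, such that:
\begin{itemize}
\item every edge outside $\wt Z$ lies in exactly two squares, and the link of every vertex outside $\wt Z$ is a circle;
\item the group $H$, and every finite subgroup of $U$, stabilizes a component of $\wt Z$.
\end{itemize}
The stabilizers of the components of $\wt Z$ are called \emph{peripheral subgroups}.
\end{de}

A peripheral subgroup acts properly and cocompactly on a connected graph, so it is finitely generated. There are finitely many conjugacy classes of them.

\begin{lemme}\label{surface}
Representatives of the conjugacy classes of peripheral subgroups of a surface pair form a test family.
\end{lemme}

\begin{proof}
Let $p:U\to G$ be a conjugation on every peripheral subgroup, and so on every finite subgroup. We must show that $p$ is injective.

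\emph{Step 1: removing the torsion.} Extend $p$ to $G$ by Lemma \ref{extend}, and let $\kappa:G\to G/F$ be the projection. There are finitely many homomorphisms $G\to G/F$, so $\kappa p^{n+j}=\kappa p^n$ for some $n,j\geq1$. Put $\kappa'=\kappa p^n$ and $F'=\ker\kappa'$. The group $F'$ is torsion-free, because $p$ is injective on finite subgroups.

If $p=\ad(g)$ on a subgroup $P$, then $p^i=\ad(p^{i-1}(g)\cdots p(g)g)$ on $P$. We may therefore replace $p$ by a power. Passing to $p^j$, we arrange that $\kappa'p=\kappa'$, so that $p(F')\subset F'$. Passing then to $p^m$, we arrange that the conjugating elements lie in $F'$, since $\kappa'(g)^m=1$.

Let $L=U\cap F'$, a free factor of $F'$, and let $q:L\to L$ be $p_{|L}$ followed by a retraction $F'\to L$. For each peripheral subgroup $P$, the map $q$ agrees on $P\cap L$ with an inner automorphism of $L$. It suffices to show that $q$ is injective, for then the kernel of $p_{|U}$ is finite, hence trivial.

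\emph{Step 2: coefficients.} Let $\KK=\mathbb F_2(\!(t)\!)$. The group $\mathrm{SL}_2(\KK)$ contains free groups of every finite rank, by ping-pong with high powers of two matrices having eigenvalues $t^{\pm1}$ and no common eigenline. Embed $L$ in $\mathrm{SL}_2(\KK)$, and let $M=\KK^2$. In characteristic two, a matrix of $\mathrm{SL}_2(\KK)$ with eigenvalue $1$ has trace $0$ and squares to the identity. So no non-trivial element of $L$ has eigenvalue $1$. In particular $\dim H^1(L';M)=2r-2$ for every subgroup $L'<L$ of finite rank $r\geq1$.

We shall prove that $q^*:H^1(L;M)\to H^1(L;q^*M)$ is injective. This map factors through $H^1(q(L);M)$, and $q(L)$ is non-trivial since it contains a conjugate of $H\cap L$. It will follow that $q(L)$ has the same rank as $L$, and then $q$ is injective by the Hopf property.

\emph{Step 3: the cup product.} Let $\wt W$ be an invariant closed regular neighbourhood of $\wt Z$, and $\wt\Sigma$ the closure of its complement. In the quotient by $L$ we get $X=W\cup\Sigma$, where $\Sigma$ is a compact surface, possibly empty or disconnected, with boundary $W\cap\Sigma$. Let $R$ be a rose with $\pi_1(R)=L$, and let $h,h':X\to R$ induce the identity and $q$ respectively. These maps are homotopic on each component of $W$, so we may assume that $h=h'$ on $W$. Together they define a map $\mu$ to $R$ from the double $D=\Sigma\cup_{\partial\Sigma}\Sigma'$, equal to $h$ on $\Sigma$ and to $h'$ on the second copy $\Sigma'$.

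Cohomology is now taken with coefficients in the local system $M$ on $R$, or in its pullbacks. Cup products take values in $\KK$ through the invariant non-degenerate pairing $\det:M\times M\to\KK$. Since $\KK$ has characteristic two, $D$ and $(\Sigma,\partial\Sigma)$ have fundamental classes $[D]$ and $[\Sigma]$.

Let $\alpha\in H^1(R)$ satisfy $h'^*\alpha=0$. Then $h^*\alpha$ vanishes on $W$, and we claim that it vanishes on $\Sigma$. As $\mu^*\alpha$ vanishes on $\Sigma'$, it comes from a class $\bar\alpha\in H^1(D,\Sigma')=H^1(\Sigma,\partial\Sigma)$, whose image in $H^1(\Sigma)$ is $h^*\alpha_{|\Sigma}$. Take any $\bar\beta\in H^1(\Sigma,\partial\Sigma)=H^1(X,W)$. Since $h$ is an isomorphism on fundamental groups, the image of $\bar\beta$ in $H^1(X)$ is $h^*\beta$ for some $\beta\in H^1(R)$. The product $\alpha\smile\beta$ is zero because $R$ is a graph. Hence
\[
0=\langle\mu^*\alpha\smile\mu^*\beta,[D]\rangle
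=\langle\bar\alpha\smile h^*\beta_{|\Sigma},[\Sigma]\rangle
=\langle\bar\alpha\smile\bar\beta,[\Sigma]\rangle
=\langle h^*\alpha_{|\Sigma}\smile\bar\beta,[\Sigma]\rangle .
\]
By Poincar\'e--Lefschetz duality, the pairing $H^1(\Sigma)\times H^1(\Sigma,\partial\Sigma)\to\KK$ is perfect. This proves the claim.

\emph{Step 4: one-endedness.} A cocycle representing $\alpha$ defines an affine action of $L$ on $M$, in which each non-trivial element has exactly one fixed point. Consider the $U$-tree whose vertices are the components of $\wt W$ and of $\wt\Sigma$, and whose edges are the components of $\partial\wt\Sigma$. By Step 3, the stabilizer in $L$ of each vertex fixes a point of $M$.

The group $H$ fixes a vertex of this tree. Let $\mathcal T$ be the largest subtree containing this vertex in which all edges have infinite stabilizers. Collapsing all edges with infinite stabilizers and using one-endedness, we see that $\mathcal T$ is $U$-invariant. The stabilizers in $L$ of the vertices and edges of $\mathcal T$ are non-trivial. So each vertex stabilizer fixes exactly one point of $M$, and adjacent vertices give the same point. This point is therefore fixed by $L$, which means that $\alpha=0$.
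\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{proofkey}

Let $U_0$ be the intersection of the kernels of all homomorphisms $U\to G/F$. It is a free normal subgroup of finite index, and every homomorphism $U\to G$ maps it into $F$. Put $Q=U/U_0$, and fix a Stallings tree $S$ of $U$.

Let $\phi:U\to G$ be non-injective, with $\phi(u)=v$. Below, \emph{bounded} means bounded independently of $\phi$. If $\phi$ is injective on $U_0$, it kills a non-trivial element of finite order. This case is covered by the test family $\{U\}$, together with one element from each conjugacy class of such elements. From now on, $\phi$ is not injective on $U_0$.

\medskip
\emph{Step 1: a square complex.} Let $U$ act on $S\times T$ by $g(s,t)=(gs,\phi(g)t)$. The action is proper, and an element preserving a cell fixes it pointwise. Edges of the form $e\times\{t\}$ are \emph{horizontal}, and the others are \emph{vertical}. Choose, independently of $\phi$, a vertex $(s,t)$ and edge paths joining it to the vertices $(u_is,v_it)$. The $H$-translates of these paths form a connected graph $Y_H$.

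Call a subcomplex of $S\times T$ \emph{admissible} if it is invariant, cocompact, simply connected, and contains $Y_H$. To obtain one, take an invariant cocompact subcomplex that contains $Y_H$ and projects onto $S$, and replace its fibre over each point of $S$ by the convex hull of that fibre in $T$. The result is a tree of finite trees, so it is contractible.

Let $\wt X$ be an admissible subcomplex with the fewest orbits of cells. The \emph{degree} of an edge is the number of squares of $\wt X$ containing it. We claim that every edge $e$ outside $UY_H$ has degree at least $2$.
\begin{itemize}
\item Suppose that $e$ has degree $1$. Distinct translates of $e$ lie in distinct squares, so we can collapse all these squares from these free faces.
\item Suppose that $e$ has degree $0$. Remove the interiors of its translates. The remaining components are simply connected, and are the vertices of a $U$-tree with finite edge stabilizers. The component containing $Y_H$ is $H$-invariant, hence $U$-invariant.
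\end{itemize}
In both cases we get a smaller admissible subcomplex, which proves the claim.

The complex $\wt X$ is simply connected and its links are simple bipartite graphs, so it is CAT(0) and every finite subgroup of $U$ fixes a vertex \cite[II.5.2 and II.2.8]{BH99}. Choose such a vertex for one subgroup in each conjugacy class, and let $\wt Y$ be the union of $UY_H$ with the orbits of these vertices.

Put $X=\wt X/U_0$ and $Y=\wt Y/U_0$, with degrees and links as in $\wt X$. Then $X$ is a finite square complex with $\pi_1(X)=U_0$, with bounded valences and an action of $Q$. The subgraph $Y$ has a bounded number of cells. The two projections give maps
\[
\pi:X\to S/U_0,\qquad f:X\to T/F,
\]
and $f$ induces $\phi_{|U_0}$. The fibres of $\pi$ are finite forests.

\medskip
\emph{Step 2: a surface pair.} In a finite forest, there are no more vertices of valence at least $3$ than vertices of valence $1$. We use this twice.

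First consider the fibre of $\pi$ over the midpoint of an edge. Its vertices correspond to horizontal edges, and valence corresponds to degree. Edges of degree at most $1$ lie in $Y$. So boundedly many horizontal edges lie in $Y$ or have degree different from $2$. Call these edges \emph{singular}.

Next consider the fibre over a vertex. A vertex $x\notin Y$ lies on an edge outside $Y$, hence on a square, hence on a horizontal edge outside $Y$. This edge has degree at least $2$, so there are at least two vertical edges at $x$. It follows that boundedly many vertices lie in $Y$, or on a singular edge, or on a number of vertical edges different from $2$. Call these vertices \emph{singular}.

At a non-singular vertex there are two vertical edges, and each horizontal edge spans a square with both. So the two vertical edges have the same degree $d\geq2$, and the link is the complete bipartite graph $K_{2,d}$.

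Let $Z$ be the union of $Y$, the singular vertices and edges, and the vertical edges of degree at least $3$. Edges outside $Z$ have degree $2$, and vertices outside $Z$ have link $K_{2,2}$, a circle. Thus $\wt X$ and the preimage $\wt Z$ of $Z$ form a surface pair. The vertical edges of $Z$ make up a bounded number of \emph{segments}, that is, vertical arcs with singular endpoints and non-singular interior vertices. A non-singular vertex lies in $Z$ if and only if it is interior to a segment.

\medskip
\emph{Step 3: a bounded cell structure.} Two horizontal edges meet at each vertex outside $Z$. Joining them there, we partition the horizontal edges into \emph{threads}, which are immersed paths with both ends in $Z$ or loops disjoint from $Z$. A thread is \emph{special} if it has a singular endpoint. There are boundedly many special threads, and they include the singular edges. In the same way, gluing squares along the vertical edges outside $Z$, we partition the squares into \emph{strips}. A strip either joins two vertical edges of $Z$ or closes up. Closed strips and closed threads are two-sided, because $f$ tells their sides apart.

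All vertices of a non-special thread are non-singular, so the thread has a strip on each side and is an entire horizontal side of that strip. Conversely, a horizontal side of a strip is a single non-special thread if it has no singular vertex, and is a concatenation of special threads otherwise.

Now glue the strips along the non-special threads. They form chains rather than cycles, since $X$ has no immersed vertical loop. We obtain \emph{blocks}, which are rectangles or annuli. Their horizontal sides are made of special threads, and each vertical side of a rectangle lies in a single segment. The number of times that a special thread occurs in these horizontal sides is the degree of its first edge, which is bounded. So there are boundedly many blocks, each bordered by boundedly many special threads.

Cut each annular block along a vertical arc joining its two sides, and along the $Q$-translates of these arcs. We get a $Q$-invariant \emph{coarse} cell structure on $X$, whose $1$-skeleton consists of $Z$, the special threads and the cutting arcs. Its $0$-cells are the singular vertices and the endpoints of the special threads and cutting arcs, and its $2$-cells are rectangles. The number of coarse cells is bounded, and so is the number of $1$-cells around each $2$-cell.

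\medskip
\emph{Step 4: a short loop in the kernel.} We claim that some closed path $\gamma$, made of boundedly many coarse $1$-cells, represents a non-trivial element of $\ker\phi$.

Note that an immersed horizontal loop always represents such an element: it projects to an immersed loop in the graph $S/U_0$, and to a point in $T/F$. If some block is an annulus, we take for $\gamma$ one of its sides. So assume that all blocks are rectangles, and let $r$ be a bound for their number. Fix an integer $\rho$, depending only on $r$, such that
\[
2^\rho>b:=2(2\rho+1)^r .
\]

Number the vertical edges of $Z$ from $1$ to $n$, consecutively along each segment. Let $\Lambda$ be the graph with vertex set $\{1,\dots,n\}$ and with one edge for each strip. For the $j$-th block there is an integer $d_j$ such that crossing any of its strips, in either direction, changes $i$ into $\pm i\pm d_j$. So every vertex within distance $\rho$ of $i$ has the form $\pm i+\sum_j a_jd_j$ with integers $|a_j|\leq\rho$. Balls of radius $\rho$ in $\Lambda$ therefore have at most $b$ vertices. On the other hand, every vertex of $\Lambda$ has valence at least $3$, except perhaps those given by the $y$ vertical edges of $Y$.

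Suppose that $n>by$. Then some vertex is at distance more than $\rho$ from all the exceptions. At least $2^\rho$ immersed paths of length $\rho$ start there, and two of them have the same endpoint. Hence $\Lambda$ contains an immersed loop of length at most $2\rho$. The midlines of the corresponding strips form an immersed horizontal loop in $X$ that crosses blocks at most $2\rho$ times. Pushing it into the coarse $1$-skeleton gives $\gamma$.

Suppose that $n\leq by$. Every coarse $1$-cell is horizontal or lies in a segment, so $f$ maps it to a point or to an edge path of bounded length in $T/F$. There are finitely many possibilities for the coarse complex with its $1$-cells labelled by these paths. Each possibility determines the kernel of $f_*$, which is non-trivial by assumption. Choosing once and for all a suitable loop for each possibility proves the claim.

\medskip
\emph{Step 5: finitely many cases.} We now add the subscript $\phi$ to the objects above. Say that $\phi$ and $\psi$ are \emph{equivalent} if there is a $Q$-equivariant homeomorphism $\tau:X_\psi\to X_\phi$ such that
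\[
\tau(Z_\psi)=Z_\phi,\qquad \pi_\phi\circ\tau=\pi_\psi\ \text{ on }Z_\psi,\qquad \tau(\gamma_\psi)=\gamma_\phi .
\]
There are finitely many equivalence classes. Indeed, two barycentric subdivisions of the coarse structure turn $X$ into a simplicial $Q$-complex of bounded size, in which $Z$ is a subcomplex and $\gamma$ has bounded length. Moreover, $\pi$ maps each coarse $1$-cell of $Z$ to a vertex or isometrically to a single edge of the finite graph $S/U_0$.

Fix a representative $\psi$ of each class. Let $\cP_\psi$ be the test family given by Lemma \ref{surface} for $(\wt X_\psi,\wt Z_\psi)$, and let $w_\psi\in U_0\setminus\{1\}$ be represented by $\gamma_\psi$. Let $\phi$ be equivalent to $\psi$, and lift $\tau$ to $\wt\tau:\wt X_\psi\to\wt X_\phi$. For $g\in U$, the map $\wt\tau g\wt\tau^{-1}$ lifts the action of $gU_0\in Q$ on $X_\phi$, so it is the action of a unique element $\sigma(g)\in gU_0$. This defines an automorphism $\sigma$ of $U$, and $\phi\circ\sigma$ kills $w_\psi$ since $\tau(\gamma_\psi)=\gamma_\phi$.

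It remains to check that $\phi\circ\sigma$ is $\cP_\psi$-related to $\phi$. Let $P$ be the stabilizer of a component $C$ of $\wt Z_\psi$, and write $\wt\pi$ for the projection $S\times T\to S$. On $C$, the maps $\wt\pi\wt\tau$ and $\wt\pi$ lift the same map to $S/U_0$, so $\wt\pi\wt\tau=a\wt\pi$ for some $a\in U_0$. For $g\in P$ and $z\in C$ we get
\[
\sigma(g)\,a\,\wt\pi(z)=\wt\pi\wt\tau(gz)=a\,g\,\wt\pi(z).
\]
The element $(ag)^{-1}\sigma(g)a$ lies in $U_0$ and fixes a point of $S$, so it is trivial. Thus $\sigma=\ad(a)$ on $P$, and $\phi\circ\sigma=\ad(\phi(a))\circ\phi$ on $P$. The pairs $(\cP_\psi,w_\psi)$ therefore complete the list required by Lemma \ref{key}.\qed

\section{Uniform almost-homogeneity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_1,\dots,A_s$ represent the conjugacy classes of finite subgroups of $G$. By Lemma \ref{factors}, finitely many factors $V_1,\dots,V_t$ represent all $\Aut(G)$-orbits of factors. We show that one can take
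\[
N=\sum_{i=1}^s|\Aut(A_i)|+\sum_{i=1}^t[\Aut(V_i):\Aut_0(V_i)] .
\]
Fix $u\in G^k$, and let $v$ range over the tuples with the same $\forall\exists$-type as $u$.

Suppose that $\langle u\rangle$ is finite. After a conjugation, $\langle v\rangle$ is some $A_i$, and $v$ is the image of $u$ under an isomorphism $\langle u\rangle\to A_i$. So the first sum bounds the number of orbits.

Suppose that $\langle u\rangle$ is infinite, and let $U$ be the one-ended factor of $u$. After an automorphism, the one-ended factor of $v$ is some $V_i$. Proposition \ref{iso} gives an isomorphism $\phi_v:U\to V_i$ with $\phi_v(u)=v$. If $v$ and $v'$ give the same $i$ and $\phi_{v'}\circ\phi_v^{-1}$ lies in $\Aut_0(V_i)$, then by Lemma \ref{extend} this map extends to an automorphism of $G$ sending $v$ to $v'$. So the second sum bounds the number of orbits.
\end{proof}

\begin{rque}
If $G$ is free, its factors are free factors, and every isomorphism between two of them extends to an automorphism of $G$. Proposition \ref{iso} then gives $N=1$, which is the theorem of \cite{PS12,OH11} that finitely generated free groups are homogeneous.
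\end{rque}

\begin{thebibliography}{And21}

\bibitem[And18]{And18}
S.~Andr\'e.
\newblock Virtually free groups are almost homogeneous.
\newblock arXiv:1810.11200, 2018.

\bibitem[And21]{And21}
S.~Andr\'e.
\newblock Co-Hopfian virtually free groups and elementary equivalence.
\newblock arXiv:2112.04072, 2021.

\bibitem[AP25]{AP25}
S.~Andr\'e and G.~Paolini.
\newblock Homogeneity in Coxeter groups and split crystallographic groups.
\newblock arXiv:2504.18354, 2025.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[GLP94]{GLP94}
D.~Gaboriau, G.~Levitt and F.~Paulin.
\newblock Pseudogroups of isometries of $\mathbb R$ and Rips' theorem on free actions on $\mathbb R$-trees.
\newblock {\em Israel J. Math.}, 87:403--428, 1994.

\bibitem[Gol84]{Gol84}
W.~M. Goldman.
\newblock The symplectic nature of fundamental groups of surfaces.
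\newblock {\em Adv. Math.}, 54:200--225, 1984.

\bibitem[Gui05]{Gui05}
V.~Guirardel.
\newblock C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 38:847--888, 2005.

\bibitem[KN20]{KN20}
O.~Kharlampovich and C.~Natoli.
\newblock Non-$\forall$-homogeneity in free groups.
\newblock arXiv:2001.09904, 2020.

\bibitem[KPS73]{KPS73}
A.~Karrass, A.~Pietrowski and D.~Solitar.
\newblock Finite and infinite cyclic extensions of free groups.
\newblock {\em J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem[Mak82]{Mak82}
G.~S. Makanin.
\newblock Equations in a free group.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 46:1199--1273, 1982.

\bibitem[Nie03]{Nie03}
A.~Nies.
\newblock Aspects of free groups.
\newblock {\em J. Algebra}, 263:119--125, 2003.

\bibitem[OH11]{OH11}
A.~Ould~Houcine.
\newblock Homogeneity and prime models in torsion-free hyperbolic groups.
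\newblock {\em Confluentes Math.}, 3:121--155, 2011.

\bibitem[PS12]{PS12}
C.~Perin and R.~Sklinos.
\newblock Homogeneity in the free group.
\newblock {\em Duke Math. J.}, 161:2635--2668, 2012.

\bibitem[Raz84]{Raz84}
A.~A. Razborov.
\newblock On systems of equations in a free group.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 48:779--832, 1984.

\bibitem[Ser80]{Ser80}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer, 1980.

\bibitem[Tak51]{Tak51}
M.~Takahasi.
\newblock Note on chain conditions in free groups.
\newblock {\em Osaka Math. J.}, 3:221--225, 1951.

\bibitem[Tou15]{Tou15}
N.~Touikan.
\newblock On the one-endedness of graphs of groups.
\newblock {\em Pacific J. Math.}, 278:463--478, 2015.

\end{thebibliography}

\end{document}
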